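\documentclass{amsart}
\usepackage{amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\mg}{\mathfrak{m}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Unique continuation under asymmetric competition]{Asymmetric competition-diffusion systems:\\ a normal form in the plane and\\ failure of unique continuation in space}
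\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the differential inequalities satisfied by segregated limits of Lotka-Volterra systems with asymmetric competition rates. In the plane we prove that, near each of its zeros, every nontrivial solution is an explicit spiral, up to a positive factor and a change of variables which is conformal at the point. This frees a theorem of Terracini, Verzini and Zilio from its assumptions on the domain and on the boundary data, and allows general reaction terms. We then show that in this generality the restriction to the plane is necessary. In every dimension $N\ge3$, if the asymmetry is large enough, there is a nontrivial solution which vanishes in a half-space, with a linear reaction whose coefficient is smooth and arbitrarily small. Locally, the same happens without reaction for a smooth, almost Euclidean metric.
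\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the nodal set of the segregated states produced by strong Lotka-Volterra competition, when the competition rates are not symmetric. For a planar Dirichlet problem without reaction, Terracini, Verzini and Zilio \cite{TVZ} proved that the singular points are isolated, have finite vanishing order, and are approached along logarithmic spirals. They asked whether comparable properties hold in higher dimension. We prove that their description is a local fact, valid for general reaction terms, and that in this generality it breaks down in every dimension $N\ge3$, where even weak unique continuation fails.

Let $\Omega\subset\R^N$ be open and connected. The system in question is
\begin{equation}\label{eq:LV}
-\Delta u_i=f_i(x,u_i)-\beta u_i\sum_{j\ne i}a_{ij}u_j\quad\text{in }\Omega,\qquad i=1,\dots,k,
\end{equation}
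where $u_i\ge0$, $a_{ij}>0$, and $f_i(x,s)/s$ is bounded for $x$ in compact sets and $s$ bounded. As $\beta\to+\infty$, bounded families of solutions subconverge to functions with disjoint supports, which satisfy a system of differential inequalities \cite{CTV1}. To write it, put
\[
\rho_{ij}=\frac{a_{ij}}{a_{ji}},\qquad \widehat u_i=u_i-\sum_{j\ne i}\rho_{ij}u_j,
\]
and, for $V\in L^\infty_{\rm loc}(\Omega)$,
\[
\Scal_V(\Omega)=\left\{U\in \big(H^1_{\rm loc}(\Omega)\cap C(\Omega)\big)^k:\
\begin{array}{l}
u_i\ge0,\quad u_iu_j=0\text{ for }i\neq j,\\
-\Delta u_i\le Vu_i,\quad -\Delta\widehat u_i\ge V\widehat u_i
\end{array}\right\}.
\]
A single potential accounts for all the reactions: one takes $V=f_i(x,u_i)/u_i$ on $\{u_i>0\}$, and $V=0$ on the nodal set $\Zcal=\{U=0\}$.

In an open set where only $u_i$ and $u_j$ are nontrivial, $v=u_i-\rho_{ij}u_j$ solves $-\Delta v=Vv$. The \emph{regular set} $\Rcal$ consists of the zeros having such a neighborhood, with $\nabla v\ne0$. The \emph{singular set} is $\Wcal=\Zcal\setminus\Rcal$. The \emph{multiplicity} of a point is the number of densities whose support contains it. For symmetric rates the following is known.

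\begin{theorem}[{\cite{CTV2,CKL}, \cite[Theorem 1.1 and Section 8]{TT}}]\label{thm:sym}
Let $a_{ij}=a_{ji}$ for all $i\neq j$, $V\in C^1(\Omega)$ and $0\not\equiv U\in\Scal_V(\Omega)$. Then $U$ is locally Lipschitz, $\Zcal$ has empty interior, and $\Wcal$ has Hausdorff dimension at most $N-2$. If $N=2$, then $\Wcal$ is locally finite.
\end{theorem}

The proof rests on Almgren's monotonicity formula, and it carries over to Riemannian manifolds \cite[Section 7]{TT}. Without symmetry that formula is lost, and the structure theorem available is the following.

\begin{theorem}[\cite{TVZ}]\label{thm:TVZ}
Let $\Omega\subset\R^2$ be bounded, simply connected and of class $C^{1,\theta}$. Let $U\in\Scal_0(\Omega)\cap H^1(\Omega)^k$ have Lipschitz traces, whose sum has only non-degenerate zeros. Then $\Wcal$ is finite. At each of its points, for suitable $h\ge3$ and $\alpha\in\R$, a weighted sum of the densities has the expansion
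\begin{equation}\label{eq:exp}
A\,r^\nu\cos\Big(\frac h2\vartheta-\alpha\log r\Big)+o(r^\nu),\qquad \nu=\frac h2+\frac{2\alpha^2}{h},
\end{equation}
where the function $A$ lies between two positive constants.
\end{theorem}

Later work on asymmetric competition includes the construction of rotating waves \cite{STVZ,LT1,SVZ}, one-dimensional and radial solutions of \eqref{eq:LV} \cite{LT2}, and uniform Lipschitz bounds in every dimension \cite{Zh}. The last paper records the structure of the free boundary for $N\ge3$, and in particular the bound $\dim\Wcal\le N-2$, as open.

To state our results we need the model spirals. A \emph{word} of length $h\ge2$ is a cyclic sequence of indices $I=(i_1,\dots,i_h)$ with $i_l\ne i_{l+1}$ for all $l\in\Z$. We set
\[
\alpha_I=\frac1{2\pi}\log\prod_{l=1}^h\rho_{i_li_{l+1}},\qquad \gamma_I=\frac h2-i\alpha_I,\qquad c_1=1,\quad c_{l+1}=\rho_{i_li_{l+1}}c_l .
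\]
On the universal covering of $\C\setminus\{0\}$, let the $l$-th sector be the set where $|\im(\gamma_I\log\zeta)-(l-1)\pi|<\pi/2$. There we put $u_{i_l}=|\re\zeta^{\gamma_I}|/c_l$, the other densities being zero. Since $e^{2\pi i\gamma_I}=(-1)^hc_{l+h}/c_l$, this defines a function $U_I$ on $\C$.

\begin{theorem}\label{thm:plane}
Let $\Omega\subset\C$ be open and connected, $V\in L^\infty_{\rm loc}(\Omega)$, and $0\not\equiv U\in\Scal_V(\Omega)$. For every $z_0\in\Zcal$ there is a word $I$ such that, near $z_0$,
\begin{equation}\label{eq:normal}
U=\phi\cdot(U_I\circ\Psi).
\end{equation}
Here $\phi>0$ is of class $C^1$, and $\Psi$ is a quasiconformal homeomorphism with $\Psi(z)=c(z-z_0)+o(|z-z_0|)$, $c\ne0$. If $V\equiv0$, then $\phi\equiv1$ and $\Psi$ is conformal.

In particular $\Wcal$ is locally finite, and \eqref{eq:exp} holds at every zero, with $h$ the length of $I$ and $\alpha=\alpha_I$.
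\end{theorem}

Our main result shows that nothing of this kind survives in higher dimension.

\begin{theorem}\label{thm:space}
There is an absolute constant $\alpha_*$ with the following property. Let $N\ge3$, $k\ge3$, and
\begin{equation}\label{eq:large}
\frac1{2\pi}\left|\log\frac{a_{12}a_{23}a_{31}}{a_{21}a_{32}a_{13}}\right|\ge\alpha_* .
\end{equation}
Then, for every integer $m$, there exist $V\in C^\infty(\R^N)$, with $\|V\|_{C^m(\R^N)}$ as small as we wish, and $U\in\Scal_V(\R^N)$ such that
\[
\supp U=\{x_N\le0\}.
\]
Every point of $\{x_N=0\}$ has multiplicity three and is a zero of infinite order.
\end{theorem}

\begin{corollary}\label{cor:metric}
Under the same assumptions, the unit ball of $\R^N$ carries a smooth conformally flat metric, arbitrarily $C^m$-close to the Euclidean one, for which the class $\Scal_0$ (defined with the Laplace-Beltrami operator) contains a nontrivial element vanishing in a half-ball.
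\end{corollary}

\begin{remark}
Assuming that $\Zcal$ has empty interior does not restore the dimension estimate. Indeed $U(x',-|x_N|)$ is a solution for the smooth potential $V(x',-|x_N|)$, its support is $\R^N$, and its singular set contains a hyperplane. On a smooth surface, by contrast, isothermal coordinates reduce the problem to Theorem \ref{thm:plane}.
\end{remark}

\begin{remark}
Three questions are not settled here. We do not know whether \eqref{eq:large} can be weakened to the non-vanishing of its left hand side. Our potential is not analytic, so the Euclidean problem with $N\ge3$ and $V\equiv0$, or with autonomous reactions, remains open; Theorem \ref{thm:space} shows that a positive answer there cannot be stable under smooth perturbations. Finally, like Theorem \ref{thm:TVZ}, our results concern the class $\Scal_V$, and we do not claim that the example is a limit of solutions of \eqref{eq:LV}.
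\end{remark}

The paper is organized as follows. In Section \ref{sec:plane} a duality argument of max-flow min-cut type (compare \cite{St}) turns an asymmetric state into a symmetric one for a measurable conductivity. In the plane this conductivity is removed by a quasiconformal map, as in the classical work of Bers and Nirenberg \cite{BN}, and Theorem \ref{thm:plane} follows.

For Theorem \ref{thm:space} we borrow the general scheme of Pli\'s \cite{Pl}, Miller \cite{Mi} and Meshkov \cite{Me}: infinitely many layers, in each of which one decaying wave is replaced by a faster one. In those works the gain in frequency is paid for by the coefficients of the equation. Here it is paid for by triple junctions, and the potential only absorbs exponentially small errors. In Section \ref{sec:turn} we convert a planar wave with few stripes, but strongly modulated amplitude, into many stripes in the perpendicular direction. In Section \ref{sec:cascade} we produce the modulation by means of few, tightly wound spirals, and iterate.

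\subsubsection*{Notation}
In Sections \ref{sec:turn} and \ref{sec:cascade}:
\begin{itemize}
\item points of $\R^3$ are $(x,y,t)$, and $z=x+it$ belongs to the cylinder $\C/2\pi\Z$;
\item the side of a curve around the cylinder which contains large $t$ is said to be \emph{ahead} of it;
\item $M$ is a large parameter, and $c,C$ are positive constants independent of $M$;
\item $f=\Ocal(E)$ means that $|\nabla^mf|\le C_mM^{C_m}E$ pointwise, for every $m\ge0$.
\end{itemize}
For the solutions of $\Delta f=\mu^2f$, $0\le\mu\le2M$, that we meet, it is enough to check the last property for $m=0$, by interior estimates on disks of radius $1/M$.

\section{Reduction to symmetric competition}\label{sec:plane}

Let $N=2$, $U\in\Scal_V(\Omega)$ and $z_0\in\Omega$. In a small disk $D$ centered at $z_0$, the equation $-\Delta\phi=V\phi$ has a positive solution $\phi\in C^1(\overline D)$ with $\phi(z_0)=1$. We take $\phi\equiv1$ if $V\equiv0$.

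\begin{proposition}\label{prop:sym}
There is a quasiconformal homeomorphism $\chi$ of $D$ onto a planar domain such that $\widetilde U=(U/\phi)\circ\chi^{-1}$ belongs to the class $\Scal_0(\chi(D))$ with all the rates $a_{ij}$ equal to $1$.
\end{proposition}

The main point is the following lemma, which holds in any dimension.

\begin{lemma}\label{lem:flow}
Let $X$ be a locally integrable vector field on $D$ such that $\dv X=\mu$ is a non-negative measure. For every measure $0\le\mu'\le\mu$ there is a measurable $\sigma\colon D\to[0,1]$ with $\dv(\sigma X)=\mu'$.
\end{lemma}

\begin{proof}
The distributions $\dv(\sigma X)$, $0\le\sigma\le1$, form a convex, weak-$*$ compact set. If it did not contain $\mu'$, the Hahn-Banach theorem would give $\varphi\in C_c^\infty(D)$ such that $\int\varphi\,d\mu'>-\int\sigma X\cdot\nabla\varphi$ for all such $\sigma$. But when $\sigma$ is the characteristic function of $\{\varphi>0\}$, the right hand side equals
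\[
-\int X\cdot\nabla\varphi^+=\int\varphi^+\,d\mu\ge\int\varphi\,d\mu'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
Let $w_i=u_i/\phi$ and $K=\max\rho_{ij}\ge1$. By the definition of $\Scal_V$, the distributions
\[
\mu_i=\dv(\phi^2\nabla w_i)=\phi\,(\Delta u_i+Vu_i)
\]
are measures, with $0\le\mu_i\le K\sum_{j\ne i}\mu_j$. Put $\tilde\mu_i=\min\{\mu_i,\sum_{j\ne i}\mu_j\}$. Then $\mu_i/K\le\tilde\mu_i\le\mu_i$, and
\begin{equation}\label{eq:triangle}
0\le \tilde\mu_i\le\sum_{j\ne i}\tilde\mu_j .
\end{equation}
To see \eqref{eq:triangle}, argue pointwise with the densities with respect to $\sum_j\mu_j$. At most one of them exceeds the sum of the others. That one is lowered to this sum, and the others are unchanged.

Lemma \ref{lem:flow}, with $\mu'=\tilde\mu_i-\mu_i/K$, provides $\sigma_i\colon D\to[1/K,2]$ such that $\dv(\sigma_i\phi^2\nabla w_i)=\tilde\mu_i$. At almost every point at most one $\nabla w_i$ is not zero. There, let $A$ be the symmetric matrix with eigenvalue $\sigma_i\phi^2$ in the direction of $\nabla w_i$ and with determinant $1$; elsewhere let $A$ be the identity. Then $A$ is uniformly elliptic, and $\dv(A\nabla w_i)=\tilde\mu_i$ for every $i$.

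By the measurable Riemann mapping theorem \cite{AIM}, there is a quasiconformal $\chi$ with $D\chi\,A\,D\chi^T=(\det D\chi)\,\mathrm{Id}$. Composition with $\chi^{\pm1}$ preserves $H^1_{\rm loc}\cap C$, and
\[
\int\nabla\tilde u_i\cdot\nabla\varphi=\int A\nabla w_i\cdot\nabla(\varphi\circ\chi)
\]
for every test function $\varphi$. Hence \eqref{eq:triangle} becomes $0\le\Delta\tilde u_i\le\sum_{j\ne i}\Delta\tilde u_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
By Proposition \ref{prop:sym} and Theorem \ref{thm:sym}, the interior of $\Zcal$ is relatively closed in $\Omega$, hence empty. Let $z_0\in\Zcal$.

\emph{Step 1: the sectors.} We use the Hopf differential, a standard tool in the symmetric case (see e.g.\ \cite{LMNS}). Outside a locally finite set, $\sum\tilde u_i$ is locally the modulus of a harmonic function. Thus $H=4\sum(\partial_z\tilde u_i)^2$ is holomorphic there, and then everywhere, being locally bounded. Let $h-2\ge0$ be its vanishing order at $\chi(z_0)$. In a suitable conformal coordinate $\xi$ centered at that point, $H\,dz^2=(d\xi^{h/2})^2$ \cite[\S6]{Str}. On the universal covering of a small punctured disk we then have $\sum\tilde u_i=|\re\xi^{h/2}+\text{const}|$, and the constant is zero because $U(z_0)=0$.

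So $h$ nodal arcs issue from $z_0$, and they bound $h$ sectors. Adjacent sectors carry different densities, since otherwise some $\tilde u_i$ would be superharmonic and nontrivial near one of its zeros. Reading the densities counterclockwise, we obtain a word $I$.

\emph{Step 2: the conjugate function.} On the universal covering of the punctured neighborhood of $z_0$, let $w=(-1)^{l-1}c_lw_{i_l}$ in the $l$-th sector. Only two densities are present near each arc, so $\dv(\phi^2\nabla w)=0$. Let $w^*$ be such that $\nabla w^*$ is the rotation of $\phi^2\nabla w$ by $\pi/2$. Then $G=w+iw^*$ is quasiregular, with
\begin{equation}\label{eq:dil}
|G_{\bar z}|=\frac{|1-\phi^2|}{1+\phi^2}\,|G_z|\le C|z-z_0|\,|G_z| .
\end{equation}
In the coordinate $\xi$ we have $|\nabla w^*|\le C|\nabla w|$, which is bounded on each sector. So $w^*$ has a limit at the vertex in each closed sector, and this limit is the same for all of them. We normalize it to be $0$. Then one turn around $z_0$ multiplies $G$ by $e^{2\pi i\gamma_I}$.

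By Stoilow's factorization \cite{AIM}, $G$ is locally a holomorphic function of a sense-preserving homeomorphism. Near a point of a nodal arc, $\{\re G=0\}$ is a simple arc, so $G$ is locally injective there. Hence $w^*$ is strictly monotone along each arc. By orientation, it is negative on the initial arc of a sector where $w>0$, and positive on the final one. It follows that $G\ne0$, and that $\arg G$ runs from $(l-\frac32)\pi$ to $(l-\frac12)\pi$ across the $l$-th sector. Thus one turn adds $2\pi i\gamma_I$ to $\log G$.

\emph{Step 3: the normal form.} The function $\Psi=\exp(\gamma_I^{-1}\log G)$ is single-valued, satisfies \eqref{eq:dil}, and has winding number $1$ around $z_0$. It tends to $0$ at $z_0$, because on $h$ consecutive sectors $\arg G$ is bounded and $G\to0$. Therefore it extends to a quasiconformal homeomorphism near $z_0$, and \eqref{eq:normal} holds by construction. If $V\equiv0$, it is holomorphic.

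The Teichm\"uller-Wittich-Belinskii theorem \cite[Ch.~V, \S6]{LV} states that a quasiconformal map whose complex dilatation $\mu$ satisfies $\int|\mu|\,|z-z_0|^{-2}<\infty$ has a non-zero complex derivative at $z_0$. It applies by \eqref{eq:dil}. Then \eqref{eq:exp} follows from the identity
\[
\re\zeta^{\gamma_I}=|\zeta|^\nu e^{2\alpha_I\theta/h}\cos\theta,\qquad \theta=\frac h2\arg\zeta-\alpha_I\log|\zeta| ,
\]
since $\theta$ is bounded on $h$ consecutive sectors. If $h=2$, then $\gamma_I=1$ and $z_0\in\Rcal$. All the zeros near $z_0$, except possibly $z_0$, have $h=2$; so $\Wcal$ is locally finite.
\end{proof}

\section{A change of direction in $\R^3$}\label{sec:turn}

From now on $N=3$, and only $u_1,u_2,u_3$ are nontrivial. We shall describe $U$ through a function $v$, possibly multivalued, whose branches differ by constant real factors.

\begin{definition}
A continuous, non-negative, segregated triple $U$ is a \emph{coloring} of $v$ if the following holds outside a locally finite family of straight lines, near which $U$ is Lipschitz. Each point has a neighborhood where at most two densities $u_i,u_j$ are nontrivial, and $u_i-\rho_{ij}u_j$ is a non-zero constant multiple of a branch of $v$. If moreover $-\Delta v=Vv$ with $V$ smooth, we call $U$ a \emph{profile with potential $V$}.
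\end{definition}

A profile belongs to $\Scal_V$, whatever the number of trivial densities appended to it. Indeed, in a neighborhood as above, $\widehat u_i$ and $\widehat u_j$ are multiples of $v$; the densities are subsolutions by Kato's inequality; and every other $\widehat u_l$ is a combination of $u_i,u_j$ with negative coefficients. The lines are removable, by cut-off functions whose gradients tend to $0$ in $L^1$.

If $v$ is single-valued and $\Sigma$ is a set such that $v<0$ on $\partial\Sigma$, a coloring is given by
\begin{equation}\label{eq:color}
u_1=\rho_{12}\,v^+\mathbf 1_{\Sigma^c},\qquad u_2=v^-,\qquad u_3=\rho_{32}\,v^+\mathbf 1_\Sigma .
\end{equation}
With $v=e^{-t}\cos x$ and $\Sigma=\{\cos(x/2)<0\}$ we obtain the \emph{standard stripes} $S(x,t)$, in which the densities alternate as $1,2,3,2,1,\dots$

\begin{proposition}\label{prop:turn}
There exist a conformal coordinate $\xi=s+in\in\C/2\pi\Z$ near a closed curve around the cylinder, a number $\eta>0$, an integer $M_0$ divisible by $10$, and a function $\Phi$, holomorphic near $\{-4\eta\le n\le-3\eta\}$, with
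\begin{equation}\label{eq:Phi}
\im\Phi'>0,\qquad \Phi(\xi+2\pi)=\Phi(\xi)+\frac{2\pi i}{10},
\end{equation}
all independent of $(a_{ij})$, such that the following holds. For every large multiple $M$ of $M_0$, there is a profile ahead of $\{n=-4\eta\}$, periodic in $y$, with potential $\Ocal(e^{-cM})$, which is
\begin{enumerate}
\item a coloring of $\re e^{M\Phi}$, independent of $y$, for $-4\eta\le n\le-3\eta$;
\item a positive multiple of $S(2My,2Mt)$ for $t\ge M^2+1$.
\end{enumerate}
\end{proposition}

We shall add five harmonic functions, and cut them off where they are exponentially smaller than the sum. The resulting errors are converted into a potential by the next lemma.

\begin{lemma}\label{lem:div}
Let $v$ be smooth. Assume that on $\supp\Delta v$, for some weight $E>0$,
\[
v=\Ocal(E),\qquad \Delta v=\Ocal(e^{-cM}E),\qquad |v|+|\nabla v|\ge cE .
\]
Then there are smooth functions $\psi,V=\Ocal(e^{-cM})$, supported in $\supp\Delta v$, such that $-\Delta(e^\psi v)=Ve^\psi v$. They do not change if $v$ is multiplied by a non-zero constant. In particular, if $U$ is a coloring of $v$, then $e^\psi U$ is a profile with potential $V$.
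\end{lemma}

\begin{proof}
Let $f=\Delta v/(v^2+|\nabla v|^2)$ and $\psi=-fv/2$. Then $\Delta v+2\nabla\psi\cdot\nabla v=v\,(fv-\nabla f\cdot\nabla v)$. So we can take $-V=fv-\nabla f\cdot\nabla v+\Delta\psi+|\nabla\psi|^2$.
\end{proof}

We fix the numbers
\[
X_0=10^{-4},\qquad b=10^5,\qquad \delta=10^{-24}.
\]
Three more small parameters $\eps,r_1,\eta$ are chosen in this order, with $1/\eps$ an integer; $M$ is chosen last. We put $r_0=10^3r_1$, $M_0=10/\eps$, $l=\eps M$ and $Y=My$. Let $(r,\vartheta)$ be the polar coordinates of $z$ about the nearest point of $2\pi\Z$.

\subsection*{Three radial waves}
With $K_l$ the modified Bessel function of the second kind, let
\[
w(r)=\Big(\frac{r_0}r\Big)^l,\qquad p(r)=\frac{K_l(Mr)}{K_l(Mr_0)},\qquad q(r)=\frac{K_0(2Mr)}{K_0(2Mr_0)} .
\]
Let $F_1$, $P$, $Q$ be the sums of the $2\pi\Z$-translates of $(r_0/z)^{2l}$, $p(|z|)\cos(l\arg z)$ and $q(|z|)$, respectively. Then $\re F_1$, $P\cos Y$ and $Q\cos2Y$ are harmonic in $\{r>0\}\subset\R^3$.

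We recall that $-sK_l'(s)=lK_l(s)+sK_{l-1}(s)$, that $0<K_{l-1}\le K_l$, and that both $K_0(s)$ and $-K_0'(s)$ are asymptotic to $\sqrt{\pi/2s}\,e^{-s}$ as $s\to+\infty$. Hence, for $r\ge r_1/2$,
\begin{equation}\label{eq:logder}
1\le\frac{d\log p}{d\log w}\le1+\frac r\eps,\qquad 0\le\frac{d\log q}{d\log w}\le\frac{3r}\eps .
\end{equation}
If $r_1$ is small, we deduce
\begin{equation}\label{eq:order}
\begin{aligned}
&w\le p\le w^{3/2},&&1\le q\le w^{1/2}&&\text{for }r_1/2\le r\le r_0,\\
&p\le w,&&w^{1/2}\le q\le1&&\text{for }r_0\le r\le5 .
\end{aligned}
\end{equation}
Indeed $\log q\ge-3M(r-r_0)$ for $r\ge r_0$, and $6(r-r_0)\le\eps\log(r/r_0)$ on $[r_0,5]$ by concavity, as soon as $\eps\log(5/r_0)\ge30$. Also by \eqref{eq:logder}, in the range $\delta\le w\le1/\delta$ the quantities $p/w$ and $q$, as functions of $\log w$, are as $C^1$-close to $1$ as we wish if $r_1$ is small.

In the region $|t|\le2$, $r\ge r_1/2$, put $E=w^2+q$. We call a function \emph{negligible} if it is $\Ocal(e^{-cM}E)$. The functions $F_1,P,Q$ are $\Ocal(E)$. For $r\le1$ each of them differs negligibly from the term centered at the nearest point of $2\pi\Z$. The weight $E$ is comparable to $e^{Mg}$, where
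\[
g=2\eps\log(r_0/r)\quad\text{for }r\le r_0,\qquad g=2(r_0-r)\quad\text{for }r\ge r_0 .
\]
Let $\mg=r_1/(100r)$, so that $\mg\ge5\cdot10^{-6}$ for $r\le2r_0$. Since $rw^{1/2}$ is decreasing, \eqref{eq:order} gives
\begin{equation}\label{eq:far}
|F_1|+b|P|\le3(1+b)w\le3(1+b)w^{1/2}Q\le\tfrac12\mg\, Q\qquad\text{where }w\le\delta .
\end{equation}

\subsection*{A negative wall}
The positive sheets of $Q\cos2Y$ are to carry $u_1$ and $u_3$ alternately, so they must not be joined to each other. Away from $2\pi\Z$ we shall close them by a layer where $v<0$.

Consider a smooth, even, $2\pi$-periodic function equal to $r_1$ on $[0,r_1]$, to $-r_1$ on $[2r_1,\pi]$, and monotone in between. Let $\tau$ be an even trigonometric polynomial sufficiently $C^1$-close to it. The relation
\[
z=Z(\xi)=\xi+i\tau(\xi),\qquad \xi=s+in,
\]
defines a conformal coordinate near the curve $\Gamma_0=\{n=0\}$, with $n>0$ ahead of it. For $\eta$ small we have $r\ge0.9\,r_1$ ahead of $\{n=-4\eta\}$. For $s\in\R$, let
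\[
d(s)=|Z(s)|,\qquad \sigma(s)=-\partial_n|Z(s+in)|\Big|_{n=0}=\frac{s\tau'(s)-\tau(s)}{d(s)} .
\]
By the choice of $\tau$,
\begin{equation}\label{eq:sigma}
\frac{r_1}{2d}\le\sigma\le1,\qquad |d'|\le1.1\qquad\text{for }2r_1\le|s|\le5 .
\end{equation}
Both $d$ and $\sigma$ extend holomorphically to a strip. We define
\[
f=(r_0/d)^{1/2}e^{\sigma-2M(d-r_0)},\qquad F_2(\xi)=-\sum_{j\in\Z}f(\xi-2\pi j).
\]

\begin{lemma}\label{lem:wall}
If $\eta$ is small, $F_2$ is negligible for $\eta/2\le n\le\eta$. Moreover, for $r\ge3r_1$ and $0\le n\le\eta$,
\begin{align}
\re F_2&\le(1-\mg)Q,\label{eq:W1}\\
\re F_2&\le-(1+\mg)Q\qquad\text{if $n=0$, or if $r\le2r_0$ and $Mn\le10^{-3}$.}\label{eq:W2}
\end{align}
\end{lemma}

\begin{proof}
For $r\le3r_1$ the function $F_2$ is negligible, since $2\eps\log(r_0/r)>2(r_0-r)$ there. Let $r\ge3r_1$. The terms of $F_2$ and $Q$ centered at a distance larger than $3r/2$ are exponentially smaller than $Q$. The remaining ones fall within the range of \eqref{eq:sigma}. For these, Taylor's formula gives, as $M\to\infty$,
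\[
\frac{f(\xi)}{q(|Z(\xi)|)}=\exp\Big\{\sigma(s)-2Mn\big(\sigma(s)+id'(s)+O(\eta)\big)+O(\eta)+o(1)\Big\}.
\]
This ratio is exponentially small for $n\ge\eta/2$. If $2Mn\le1.3$ its real part is positive, because $1.3\cdot1.1<\pi/2$. If $2Mn\ge1.3$ its modulus is at most $e^{-\sigma/4}\le1-\sigma/5\le1-2\mg$. This proves \eqref{eq:W1}. In both cases of \eqref{eq:W2} the real part is at least $1+\sigma/2\ge1+2\mg$; in the second one we use that $\sigma\ge2\cdot10^{-4}$, while the argument of the ratio is at most $3\cdot10^{-3}$ in modulus.
\end{proof}

\subsection*{The incoming wave}
The last function has to dominate the other four behind $\Gamma_0$. It can do so with few stripes because, outside the small disks $\{r<r_0\}$, none of them grows at first order in that direction.

\begin{lemma}\label{lem:Phi}
If $\eps$ and $\eta$ are small, there is an entire function $\Phi$, satisfying \eqref{eq:Phi} for $-4\eta\le n\le\eta$, such that $F_3=e^{M\Phi(\xi)}$ is negligible for $0\le n\le\eta$, while
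\[
F_1,\ F_2,\ P,\ Q=\Ocal(e^{-cM}|F_3|)\qquad\text{for }-3\eta\le n\le-2\eta .
\]
\end{lemma}

\begin{proof}
The function $g_0(s)=g(Z(s))$ is smooth except at three corners in each period: $s=\pi$, and the two points where $r=r_0$. Let $L$ be a Lipschitz constant of $g\circ Z$ near the real axis. Let $\kappa(s)=2\eps|Z'(s)|/r$ where $r<r_0$, and $\kappa(s)=0$ elsewhere. The integral of $\kappa$ over a period is at most an absolute constant times $\eps$, and we fix $\eps$ so that it is less than $\pi/40$. Then, for any given $C_1$, there is a $C^1$ function $\theta$ such that
\[
\theta(s+2\pi)=\theta(s)+\frac{2\pi}{10},\qquad \theta'>4\kappa,\qquad \theta'\ge C_1L\ \text{ near the corners}.
\]
We set
\[
\Phi(\xi)=\frac1{\eta\sqrt\pi}\int_\R(g_0+i\theta)(s')\,e^{-(\xi+i\eta-s')^2/\eta^2}\,ds' .
\]
Denote by $\mathfrak e$ any quantity which, as $\eta\to0$, is bounded by an absolute constant times $L$, and tends to $0$ uniformly away from the corners. Substituting $s'=s+\eta s''$ we find, for $-4\eta\le n\le\eta$,
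\[
\im\Phi'=\theta'(s)+\mathfrak e,\qquad \re\Phi=g_0(s)-\theta'(s)(n+\eta)+\mathfrak e\,\eta .
\]
On $\Gamma_0$ we have $|\partial_ng|\le\kappa$ where $r<r_0$, and $\partial_ng>0$ where $r>r_0$, by \eqref{eq:sigma}. Therefore
\[
g\ge g_0-(\kappa+\mathfrak e)\eta\ \text{ for }0\le n\le\eta,\qquad g\le g_0+(3\kappa+\mathfrak e)\eta\ \text{ for }-3\eta\le n\le0 .
\]
Also $|F_2|\le Ce^{M(g_0+C\eta^2)}$ for $|n|\le4\eta$. Choose $C_1$ large and then $\eta$ small. We obtain $\im\Phi'>0$, together with $\re\Phi<g$ for $0\le n\le\eta$, and $\re\Phi>\max\{g,g_0+C\eta^2\}$ for $-3\eta\le n\le-2\eta$.
\end{proof}

\subsection*{The sum and its coloring}
We use three smooth cut-off functions with values in $[0,1]$, independent of $M$. As we move ahead, $\chi_-$ passes from $0$ to $1$ in $\{-3\eta\le n\le-2\eta\}$, $\chi_+$ passes from $1$ to $0$ in $\{\eta/2\le n\le\eta\}$, and $\chi_0$ passes from $1$ to $0$ in $\{1\le t\le2\}$. Ahead of $\{n=-4\eta\}$ we define
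\[
\begin{split}
A&=\re\big(\chi_-\chi_0F_1+\chi_-\chi_+F_2+\chi_+F_3\big),\\
v&=A+\chi_-\big(b\,\chi_0P\cos Y+Q\cos2Y\big).
\end{split}
\]
We also write $we^{il\vartheta}=X+iX'$.

\begin{lemma}\label{lem:nondeg}
The function $v$ satisfies the assumptions of Lemma \ref{lem:div}.
\end{lemma}

\begin{proof}
It is harmonic outside the three transition zones. In the zone of $\chi_-$ we have $v=\re F_3+\Ocal(e^{-cM}|F_3|)$ and $\Phi'\neq0$, so the weight $|F_3|$ works. In the zone of $\chi_0$, the functions $F_1$ and $P$ are negligible by \eqref{eq:order}, and $Q\cos2Y$ satisfies the lower bound with the weight $E$.

In the zone of $\chi_+$, the function $v$ differs negligibly from the harmonic function
\[
v_0=\re F_1+bP\cos Y+Q\cos2Y .
\]
Where $w\le\delta$, \eqref{eq:far} gives $|v_0|+|\partial_Yv_0|\ge cE$. Where $w\ge1/\delta$, we have $bp+q\le w^2/10$ by \eqref{eq:order}, whence $|v_0|+l^{-1}|\partial_\vartheta v_0|\ge cE$. Where $\delta\le w\le1/\delta$, the function $v_0$ is $C^1$-close, in the variables $(X,X',Y)$, to
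\[
X^2-X'^2+bX\cos Y+\cos2Y .
\]
The critical values of this function are $-1$ and $1-b^2/4$. Neither is zero, so the lower bound follows by compactness if $r_1$ is small.
\end{proof}

\begin{lemma}\label{lem:sigma}
There is a set $\Sigma$, periodic in $y$, such that $v<0$ on $\partial\Sigma$. It is independent of $y$ for $-4\eta\le n\le-3\eta$, and it coincides with $\{\cos Y<0\}$ for $t\ge2$.
\end{lemma}

\begin{proof}
Along $\Gamma_0$, near $r=r_0$, we have $|d\vartheta/d\log r|\ge10^{-4}$. So $\Gamma_0$ contains a point $z_*$, with $0<\re z_*<\pi$, at which $\cos l\vartheta=0$ and $\delta_1\le w\le\delta$, where $\delta_1>0$ is an absolute constant. The same holds at $-\bar z_*$. We replace the part of $\Gamma_0$ between these two points by the radial segments joining them to the circle $\{r=4r_1\}$, and by the arc $\mathcal C$ of that circle passing through $4r_1i$. Call $\Gamma$ the new curve, $D_+$ the closed region ahead of it, and $D_-$ the closed region between $\{n=-3\eta\}$ and $\Gamma$. The region $D_+$ lies ahead of $\Gamma_0$ and in $\{r\ge4r_1\}$.

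In $D_+\cap\{r\le1\}$, inequality \eqref{eq:W1} gives, up to a negligible error,
\begin{equation}\label{eq:upper}
v\le2X^2-w^2+b\,\frac pw\,X\cos Y+(1-\mg+\cos2Y)\,q .
\end{equation}
In Steps 1 and 2 every upper bound is at most $-cE$ for $t\le2$, so negligible errors can be ignored.

\emph{Step 1: $v<0$ on $\Gamma\setminus\mathcal C$ and on $\mathcal C\cap\{|X|\le X_0\}$, for every $y$.} On $\Gamma\cap\Gamma_0$ we have $w\le\delta$, and \eqref{eq:far}, \eqref{eq:W2} give $v\le-\mg Q/2$. On the radial segments $X=0$. Their part where $w\le2$ has length at most $r_0/l$ times an absolute constant. So $Mn\le10^{-3}$ there if $r_1$ is small, and \eqref{eq:W2} gives $v\le-w^2-\mg q$. Where $w\ge2$ we have $v\le-w^2+2w^{1/2}$, by \eqref{eq:upper} and \eqref{eq:order}. Finally, on $\mathcal C\cap\{|X|\le X_0\}$ the term $-w^2=-250^{2l}$ dominates \eqref{eq:upper}.

\emph{Step 2: the region $D_+$.} Here we define
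\[
\Sigma_+=\{X<-X_0\}\cup\{X<X_0,\ \cos Y<0\}.
\]
The function $X$ is continuous wherever $w\ge\delta$. Hence the relative boundary of $\Sigma_+$ is contained in the union of
\[
\{|X|\le X_0,\ \cos Y=0\}\qquad\text{and}\qquad\{|X|=X_0,\ X\cos Y\le0\}.
\]
Consider the first set. If $t\ge2$, then $v=-Q$. If $t\le2$ and $w\le\delta$, then $v\le-\mg Q/2$ by \eqref{eq:far} and \eqref{eq:W1}. If $w\ge\delta$, then $q\ge1/2$ and \eqref{eq:upper} gives $v\le2X_0^2-w^2-\mg q\le-w^2-\mg q/2$.

As $v$ is a convex function of $\cos Y$, on the second set it remains to consider $X\cos Y=-X_0$. There $w\ge X_0$, so $p/w\ge1/2$, and $2q\le2+w^2/2$ by \eqref{eq:order}. Thus
\[
v\le2X_0^2-w^2-\tfrac12bX_0+2q\le-\tfrac12w^2-2 .
\]

\emph{Step 3: the region $D_-$.} Let $B=250^{2l}$. On $\Gamma$ we have $|A|\le2B$. In $D_-$ we have $r\ge0.9\,r_1$, so \eqref{eq:order} gives $b|P|+Q\le C\cdot1112^{3l/2}=o(B)$. Therefore $v<0$, for every $y$, wherever $A\le-B/2$.

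From each zero of $X$ on $\mathcal C$, endpoints included, move radially to $\{r=3r_1\}$. Along the way $A\le-w^2/2\le-B/2$, and at the end $A<-2B$. The component of $D_-\cap\{A<-2B\}$ containing the endpoint must reach $\{n=-3\eta\}$. Indeed it does not meet $\Gamma$, and $A$ obeys the minimum principle in it: $A$ is harmonic outside the zones of $\chi_-$ and $\chi_+$, and at the points of these zones where $A<-2B$ we have $\nabla A\ne0$, because $F_3$, respectively $F_1$, dominates.

So each zero of $X$ on $\mathcal C$ is joined to $\{n=-3\eta\}$ by a path in $D_-$ on which $v<0$, and which meets $\Gamma$ only at its initial point. In the annulus $D_-$, these paths separate from each other the arcs into which their initial points divide $\Gamma$. Let $O$ be the union of the components of their complement which meet $\mathcal C\cap\{X<0\}$. Then $O\cap\Gamma=\mathcal C\cap\{X<0\}$.

We let $\Sigma$ be $\Sigma_+$ over $D_+$, and $O\times\R$ over the rest of $D_-$. The two definitions agree on $\mathcal C\cap\{|X|>X_0\}$, and $v<0$ on the rest of $\Gamma$ by Step 1. For $-4\eta\le n\le-3\eta$ we have $v=\re F_3$, and the level curves of $\im\Phi$ are graphs over $n$ by \eqref{eq:Phi}. We continue $\Sigma$ along them.
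\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:turn}]
For $t>0$ the function $Q$ is a positive multiple of
\[
\sum_{j\in\Z}\omega_j^{-1}e^{ijx-\omega_jt},\qquad \omega_j=\sqrt{j^2+4M^2}\ge2M+\frac{|j|}{5M}.
\]
For $t\ge M^2$ this sum equals its term $j=0$ times $1+\Ocal(e^{-M/5})$. We cut off the other terms in $\{M^2\le t\le M^2+1\}$. This changes neither the sign of $v$ nor the conclusion of Lemma \ref{lem:nondeg}. Now color $v$ by \eqref{eq:color} and Lemma \ref{lem:sigma}, and apply Lemma \ref{lem:div}.
\end{proof}

\section{Triple points can fill a hyperplane}\label{sec:cascade}

We now continue the profile of Proposition \ref{prop:turn} backwards in $t$, until it becomes a standard stripe pattern of lower frequency.

\begin{proposition}\label{prop:block}
There is an absolute constant $\alpha_*$ such that the following holds under \eqref{eq:large}. For every large multiple $M$ of $M_0$ there are $\lambda\in[M/4,3M/4]$, $T\le CM^2$, and a profile on $\R^3$, periodic in $x$ and $y$, with potential $\Ocal(e^{-cM})$, which equals $S(\lambda x,\lambda t)$ for $t\le0$ and a positive multiple of $S(2My,2Mt)$ for $t\ge T$.
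\end{proposition}

The continuation is independent of $y$. We work in the variable $\zeta=e^{iz}$, so that $t\to-\infty$ corresponds to $\zeta\to\infty$; derivatives in $\Ocal(\cdot)$ still refer to $z$. All the words are in the letters $1,2,3$. We say that a profile is \emph{of type $I$} in an annulus if it is there a coloring, with sectors labelled by $I$, of a function
\[
\re(a\zeta^{\gamma_I})+\Ocal(e^{-M}|a\zeta^{\gamma_I}|),\qquad a\in\C\setminus\{0\}.
\]
The next lemma is the only place where the asymmetry is needed.

\begin{lemma}\label{lem:spirals}
If \eqref{eq:large} holds with $\alpha_*$ large, the profile of Proposition \ref{prop:turn} can be modified in $\{-4\eta\le n\le-3\eta\}$ and extended to $\R^3$, with potential $\Ocal(e^{-cM})$, so that it is of type $I$ for $\log|\zeta|\ge CM$. Here $I$ is a word of length $M/2$.
\end{lemma}

\begin{proof}
Let $K\ni0$ be the closed Jordan domain of the $\zeta$-plane bounded by $\{n=-4\eta\}$. By \eqref{eq:Phi} and Cauchy's formula,
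\[
\Phi=\tfrac1{10}\log\zeta+\Phi_0+\Phi_\infty .
\]
Here $\Phi_0$ is holomorphic and bounded in a neighborhood $K''$ of $K$, while $\Phi_\infty$ is holomorphic on and outside $\{n=-3\eta\}$, and vanishes at infinity. Fix a closed Jordan domain $K'\subset K''$ with $K$ in its interior. By the Bernstein-Walsh theorem \cite[Ch.~IV]{Wa}, there are $C_0,c_0>0$ such that every bounded holomorphic $f$ on $K''$ is approximated on $K'$ by a polynomial of degree less than $j$, with error at most $C_0e^{-c_0j}\sup_{K''}|f|$.

Let $\gamma=\gamma_{(1,2,3)}$, so that $|\gamma|\ge\alpha_*$. We apply the above to $f=e^{M\Phi_0/\gamma}$ and $j=M/10$. Since $|f|^{\pm1}\le\exp(M\sup|\Phi_0|/\alpha_*)$, the choice
\[
\alpha_*=1+\frac{40}{c_0}\sup_{K''}|\Phi_0|
\]
yields a polynomial $\Pi$ with $\Pi/f=1+O(e^{-cM})$ on $K'$. We add to $\Pi$ the term $e^{-CM}\zeta^{M/10}$, with $C$ large, and then a tiny constant, preserving this estimate. In this way $\Pi$ has exactly $M/10$ zeros, all simple and outside $K'$. Its coefficients are at most $e^{CM}$ by Cauchy's estimates, so its zeros satisfy $\log|\zeta|\le CM$. Let
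\[
F=e^{i\theta_0}\zeta^{M/10}e^{M\Phi_\infty}\Pi^\gamma .
\]
Its branches differ by real factors, as $e^{2\pi i\gamma}\in\R$. It has finitely many critical points outside $K$, and we choose $|\theta_0|\le e^{-M}$ so that $\re F\ne0$ at those which are not zeros of $\Pi$. A branch of $F$ equals $e^{M\Phi}(1+\Ocal(e^{-cM}))$ for $-4\eta\le n\le-3\eta$. There we pass from $\re e^{M\Phi}$ to $\re F$ by a cut-off function and Lemma \ref{lem:div}. The nodal lines move only slightly, and keep their colors. Moreover
\begin{equation}\label{eq:infty}
F=a\zeta^{\gamma_\infty}\big(1+O(e^{CM}/|\zeta|)\big)\quad\text{for }\log|\zeta|\ge CM,\qquad \gamma_\infty=\frac M{10}(1+\gamma).
\end{equation}

It remains to color $\re F$ outside $K$. Its nodal set is a finite graph, whose vertices are $M/5$ points of $\partial K$ and the zeros of $\Pi$. Near each zero, $F$ is the $\gamma$-th power of a conformal coordinate, so three edges issue from it. Along each edge $|F|=|\im F|$ is strictly monotone. It increases as we leave a zero of $\Pi$, and also as we leave $\partial K$, by \eqref{eq:Phi}. Hence no edge joins two vertices, and $M/5+3M/10=M/2$ distinct edges go to infinity. Since $\re\gamma_\infty=M/4$, by \eqref{eq:infty} there are no other unbounded edges. There is no closed nodal curve either: it could enclose neither $K$ nor a zero of $\Pi$, and so it would violate the maximum principle.

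The nodal set thus consists of pairwise disjoint arcs from $\partial K$ to infinity and tripods with three unbounded legs. The faces are simply connected, and those adjacent to $K$ are already colored. We proceed away from $K$. When a tripod is first met, exactly one of its three faces is colored. We color the other two according to the model $U_{(1,2,3)}$, which is possible because the exponent at the vertex is $\gamma$. The transmission conditions then hold along the whole legs, by analytic continuation.

At infinity we read a word $I$ of length $M/2$. The coloring is single-valued, so $e^{2\pi\alpha_I}=|e^{2\pi i\gamma_\infty}|$. Thus $\gamma_\infty=\gamma_I$, and \eqref{eq:infty} concludes the proof.
\end{proof}

We have no control on the word $I$, and we correct it one letter at a time. An \emph{insertion} replaces two consecutive letters $i,j$ of a word by $i,i',j$, where $i'$ is the third letter.

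\begin{lemma}\label{lem:insert}
Let $I$ have length $h\le2M$, and let $J$ be obtained from $I$ by an insertion. There is a profile in $\C\setminus\{0\}$, with zero potential, which is of type $I$ for $\log|\zeta|\le-CM$ and of type $J$ for $\log|\zeta|\ge CM$.
\end{lemma}

\begin{proof}
Let $\gamma'=\gamma_{(i,i',j)}$, so that $\gamma_J=\gamma_I+\gamma'-1$. Define
\[
G(\zeta)=e^{i\theta_0}\int_0^\zeta s^{\gamma_I-1}(1-s)^{\gamma'-1}\,ds ,
\]
with $\theta_0$ such that $\re G(1)=0$. A turn around $0$ multiplies $G$ by a real number, and a turn around $1$ does the same to $G-G(1)$. So the branches of $\re G$ differ by real factors. Near $0$, $G$ is the $\gamma_I$-th power of a conformal coordinate. Near $1$, $G-G(1)$ is the $\gamma'$-th power of one.

Note that $|\gamma_I|,|\gamma_J|\le CM$ and $\re\gamma_J\ge3/2$. Integrating $G'$ along rays, on one sheet, we obtain
\[
G=a\zeta^{\gamma_I}\big(1+O(e^{CM}|\zeta|)\big)\ \text{ for }|\zeta|\le\tfrac12,\qquad
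G=a'\zeta^{\gamma_J}\big(1+O(e^{CM}/|\zeta|)\big)\ \text{ for }|\zeta|\ge2 .
\]
The corresponding estimates for $\re G$ then hold on all the sheets.

Since $G'\ne0$ outside $\{0,1\}$, the nodal graph of $\re G$ has $h$ edge ends at $0$, three at $1$, $h+1$ at infinity, and no other vertex. It contains no bounded closed curve: an innermost one would bound a face on which a single-valued branch violates the maximum principle. So there are $e\le1$ edges from $0$ to $1$. If $e'$ edges have both ends at infinity, then $h+3-2e+2e'=h+1$. Hence $e=1$ and $e'=0$.

We color the $h$ faces at $0$ according to $U_I$, in such a way that the edge from $0$ to $1$ separates the chosen letters $i,j$. The remaining face receives the letter $i'$. The counterclockwise order around $1$ is $i,i',j$, which matches the exponent $\gamma'$. At infinity we read $J$.
\end{proof}

\begin{lemma}\label{lem:words}
A word of length $h$ can be turned into a repetition of $(1,2,3,2)$ by at most $2h$ insertions.
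\end{lemma}

\begin{proof}
Start from a letter different from $2$. Follow the periodic sequence $\dots,1,2,3,2,\dots$ up to the next occurrence of each successive letter of the word, until the initial letter is reached again. This takes a whole number of periods. Letters are skipped only in the patterns $1(2)3$, $3(2)1$, $2(3\,2)1$ and $2(1\,2)3$, each of which is produced by one or two insertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Let $I$ be the word of Lemma \ref{lem:spirals}. By Lemma \ref{lem:words}, at most $M$ insertions lead from $I$ to a repetition $J$ of $(1,2,3,2)$, of length $2\lambda\in[M/2,3M/2]$. Then $\gamma_J=\lambda$, and $U_J(e^{iz})$ is a positive multiple of $S(\lambda x,\lambda t)$.

Consider in turn the profile of Lemma \ref{lem:spirals}, those of Lemma \ref{lem:insert} for these insertions, and $U_J$. Each of them has near $0$ the type that the previous one has near infinity. After a dilation of $\zeta$ by $e^{CM}$, a rotation, and a multiplication by a positive constant, the two leading terms and their colorings coincide on a common $t$-interval of length one. There we interpolate by a cut-off function, and apply Lemma \ref{lem:div} with the modulus of the leading term as weight. The union of these pieces occupies a $t$-interval of length at most $CM^2$. A translation in $x$ and $t$, and a normalization, conclude the proof.
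\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
It suffices to treat $N=3$, with $x_N=t$, and then to add variables on which nothing depends.

We first bound the profile of Proposition \ref{prop:block}. The sum $u=u_1+u_2+u_3$ is periodic in $x$ and $y$, tends to $0$ as $t\to+\infty$, and satisfies $-\Delta u\le Vu$, with $V$ supported in $\{0\le t\le T\}$. By the maximum principle,
\[
\sup_{t\ge0}u\le\sup_{t=0}u+\tfrac12T^2\|V\|_\infty\sup_{t\ge0}u .
\]
Hence, for $M$ large,
\begin{equation}\label{eq:decay}
\sup_{t\ge0}u\le2\sup_{t=0}u,\qquad \sup_{t=T+1}u\le2e^{-2M}\sup_{t=0}u .
\end{equation}

For $j\ge1$ let $M_j=M_0(j+j_0)^2$, with $j_0$ large, and let $\lambda_j,T_j$ be given by Proposition \ref{prop:block}. Put
\[
\Lambda_1=1,\qquad \ell_j=\frac{\lambda_j}{\Lambda_j},\qquad \Lambda_{j+1}=\frac{2M_j}{\ell_j}\in[2\Lambda_j,8\Lambda_j],
\]
so that $8^{-j}\le\ell_j\le2^{1-j}M_j$. We restrict the $j$-th profile to $\{0\le t\le T_j+1\}$ and dilate it by $\ell_j$, exchanging $x$ and $y$ when $j$ is even. It begins with standard stripes of frequency $\Lambda_j$, and it ends with perpendicular standard stripes of frequency $\Lambda_{j+1}$. After multiplication by positive constants, these slabs can therefore be stacked, and preceded by $S$ in a half-space. Their total thickness is at most $C\sum_jM_j^32^{-j}<\infty$. After a translation in $t$ we obtain a profile $U$ in $\{t<0\}$, with a potential $V$. We extend both by zero.

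On the $j$-th slab, $\|V\|_{C^m}\le C_m8^{j(m+2)}e^{-cM_j}$ for every $m$. So $V\in C^\infty(\R^3)$, and $\|V\|_{C^m}\to0$ as $j_0\to\infty$. On the same slab $|t|\ge8^{-j-1}$, and $|U|\le Ce^{-M_{j-1}}$ for $j\ge2$, by \eqref{eq:decay}. Thus $U=O(|t|^m)$ as $t\to0$, for every $m$.

By Caccioppoli's inequality for the subsolutions $u_i$, the integral of $|\nabla U|^2$ over a bounded part of $\{s<-t<2s\}$ is also $O(s^m)$ for every $m$. Hence $U\in H^1_{\rm loc}(\R^3)$, and the differential inequalities extend across $\{t=0\}$ by cutting off the test functions. So $U\in\Scal_V(\R^3)$.

In $\{t<0\}$ the complement of the triple lines is connected, and $U$ is there a coloring of a nontrivial solution of $-\Delta v=Vv$. By the classical unique continuation theorem it vanishes in no open set, so $\supp U=\{t\le0\}$. Finally, all three densities occur in the stripes of frequency $\Lambda_j\to\infty$, so every point of $\{t=0\}$ has multiplicity three.
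\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:metric}]
Let $U,V$ be as in Theorem \ref{thm:space}, and solve $-\Delta\phi=V\phi$ in $B_2$ with $\phi=1$ on $\partial B_2$. If $\|V\|_{C^m}$ is small, $\phi$ is smooth, positive and $C^m$-close to $1$ in $B_1$. For the metric $g=\phi^{4/(N-2)}dx^2$ and any function $u$,
\[
\Delta_g(u/\phi)=\phi^{-\frac{N+2}{N-2}}(\Delta u+Vu).
\]
Hence $U/\phi$ has the required properties.
\end{proof}

\end{document}
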